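\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\flip}{\boldsymbol{\sigma}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\Ww}{\mathds{W}}
\newcommand{\staru}{\,\overline{*}\,}
\newcommand{\LG}{L^\infty(\GG)}
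\newcommand{\LhG}{L^\infty(\hh\GG)}
\newcommand{\HG}{L^2(\GG)}
\newcommand{\HN}{L^2(\sN)}
\newcommand{\CuG}{\mathrm{C}_0^u(\GG)}
\newcommand{\Npsi}{\mathcal{N}_\psi}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hD}{\hh\Delta}

\title{Integrable coideals, partial isometries and idempotent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Idempotent states on a locally compact quantum group $\GG$ are known to correspond to those integrable coideals of $\LG$ which are preserved by the scaling group. We remove the invariance assumption: all integrable coideals are in one to one correspondence with all group-like projections in $\LhG$, and with the KMS-positive states on $\GG$ whose Fourier transform is a partial isometry. We also describe all states with a partially isometric Fourier transform. We then show that a coideal comes from an idempotent state if it is the range of a normal, completely bounded, equivariant projection. The same holds if it is integrable and its group-like projection belongs to the domain of $\hh\tau_{i/4}$. The constant $1/4$ is optimal.
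\end{abstract}

\maketitle

\section{Introduction}

A compact subgroup $H$ of a locally compact group $G$ is encoded both by its Haar measure and by the algebra $L^\infty(G/H)$. The measures obtained in this way are the idempotent probability measures on $G$; this is the Kawada--It\^o theorem. The algebras obtained in this way are the translation invariant von Neumann subalgebras of $L^\infty(G)$ on which the Haar integral is semifinite. Both notions make sense for a locally compact quantum group $\GG$ in the sense of \cite{KV,KVvN}, where they are called idempotent states and integrable coideals. Building on \cite{FS,SaS}, Kasprzak and Khosravi proved in \cite[Theorem 4.2, Corollary 4.3]{KK} that idempotent states on $\GG$ correspond bijectively to the integrable coideals of $\LG$ that are preserved by the scaling group $\tau$. Faal and Kasprzak \cite{FK} added a third description, by group-like projections in $\LhG$ preserved by $\hh\tau$.

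Invariance under $\tau$ is a real restriction. It fails for the non-standard Podle\'s spheres, and for the diagonal coideal of every compact quantum group which is not of Kac type \cite{FLS,Kas}. Kasprzak \cite{Kas} showed that an arbitrary integrable coideal $\sN$ still gives a group-like projection $P_\sN$. He proved that $\sN\mapsto P_\sN$ is a bijection onto the group-like projections satisfying an additional condition, and he verified this condition for compact $\GG$. For compact $\GG$, Chirvasitu \cite{Chi} showed that the natural equivariant projection onto the algebraic core of $\sN$ is positive only in the invariant case. These results do not attach a state to a non-invariant coideal.

The first aim of this paper is to remove $\tau$-invariance from the theorem of \cite{KK}. Let $\hh\omega\in\LhG$ denote the Fourier transform of a state $\omega$ on $\CuG$, so that $\omega$ is idempotent exactly when $\hh\omega$ is a projection. We call $\omega$ KMS-positive if convolution by $\omega$ is a positive operator for the KMS scalar product of the Haar weight. For every $\GG$ we obtain 1-1 correspondences between
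\begin{itemize}
\item all integrable coideals $\sN\subset\LG$;
\item all group-like projections $P\in\LhG$;
\item all KMS-positive states $\omega$ on $\CuG$ such that $\hh\omega$ is a partial isometry.
\end{itemize}
Here $\sN$ is the $\sigma$-weak closure of $\omega\staru\LG$ and $P=\hh\omega\hh\omega^*$. Restricting to $\tau$-invariant coideals gives back the theorems of \cite{KK,FK}. Integrability cannot be removed as well, because a coideal containing the range of a non-zero convolution operator is integrable.

The second aim is to determine how far the hypotheses of \cite{KK} can be weakened if the state is required to be idempotent. We prove that each of the following conditions forces a coideal $\sN$ to come from an idempotent state:
\begin{itemize}
\item $\sN$ is the range of a normal, completely bounded, equivariant projection, which is not assumed to be positive, contractive or a module map;
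\item $\sN$ is integrable and $P_\sN$ belongs to the domain of $\hh\tau_{i/4}$.
\end{itemize}
The second condition says that the orthogonal projection onto $\HN$ is bounded for the KMS scalar product. It is sharp: there is a non-invariant integrable coideal whose projection belongs to the domain of $\hh\tau_{is}$ for every $0\le s<1/4$.

Section \ref{prel} fixes the notation and states the results we quote. In Section \ref{modsec} we show that the additional condition of \cite{Kas} always holds, which is a short argument, and we compare the modular theory of an integrable coideal with that of $\LG$. Section \ref{statesec} contains the correspondence with states. The state assigned to a coideal comes from the generalized conditional expectation of Accardi and Cecchini \cite{AC}, extended to weights by Petz \cite{Petz}. The two criteria for idempotence are proved in Section \ref{idemsec}. In Section \ref{optsec} we prove that $1/4$ is optimal and, as a byproduct, strengthen a theorem of Krajczok and So\l tan \cite{KrS}.

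\section{Preliminaries}\label{prel}

Scalar products are linear in the second variable and $\omega_{\xi,\zeta}(x)=\langle\xi,x\zeta\rangle$. We write $D(A)$ for the domain of an operator $A$, $\chi_I$ for the characteristic function of a set $I$, and $\flip$ for the flip. For a functional $\nu$ on an algebra and an element $y$ of this algebra we put $y\nu=\nu(\,\cdot\,y)$.

Our conventions are those of \cite{KK}. Facts about quantum groups given without a reference can be found in \cite{univ,KV,KVvN}, and facts about weights in \cite{Tak}. Let $\GG$ be a locally compact quantum group with comultiplication $\Delta$, scaling group $\tau$, modular element $\delta$ and right Haar weight $\psi$. Let $\eta:\Npsi\to\HG$ be the GNS map of $\psi$. Its graph is closed for the product of the $\sigma$-weak and weak topologies. The closure of $\eta(x)\mapsto\eta(x^*)$ is denoted by $T=J\nabla^{1/2}$. If $x\in\Npsi$ and $\eta(x)\in D(T)$, then $x^*\in\Npsi$.

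The multiplicative unitary $\ww\in\LhG\vtens\LG$ is given by
\[
\ww(\eta(x)\otimes\eta(y))=(\eta\otimes\eta)(\Delta(x)(\I\otimes y)).
\]
We have $(\id\otimes\Delta)(\ww)=\ww_{12}\ww_{13}$ and $\hD(y)=\flip(\ww^*(\I\otimes y)\ww)$. The antipode of $\hh\GG$ is $\hh S=\hh R\circ\hh\tau_{-i/2}$, where
\begin{equation}\label{Rtau}
\hh R(y)=Jy^*J,\qquad \hh\tau_t(y)=\nabla^{-it}y\nabla^{it}.
\end{equation}
Moreover $\hD\circ\hh\tau_t=(\hh\tau_t\otimes\hh\tau_t)\circ\hD$ and $\hD\circ\hh R=\flip\circ(\hh R\otimes\hh R)\circ\hD$. For $s\in\RR$, an element $y$ belongs to $D(\hh\tau_{is})$ if and only if it preserves $D(\nabla^s)$ and $\nabla^sy\nabla^{-s}$ is bounded. The closure of this operator is then $\hh\tau_{is}(y)$. The left Haar weight $\hh\varphi$ of $\hh\GG$ is strongly invariant: for $a,b\in\mathcal N_{\hh\varphi}$,
\begin{equation}\label{strong}
\hh S\bigl((\id\otimes\hh\varphi)(\hD(a^*)(\I\otimes b))\bigr)=(\id\otimes\hh\varphi)((\I\otimes a^*)\hD(b)).
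\end{equation}

For $\nu\in\LhG_*$ put $x_\nu=(\nu\otimes\id)(\ww)$. These elements are $\sigma$-weakly dense in $\LG$. The right Haar weight $\hh\psi$ has a GNS map $\hh\eta$ with values in $\HG$, and we denote its modular conjugation by $\hh J$. Let $\cI$ be the set of $\nu\in\LhG_*$ for which there is $\xi\in\HG$ with $\nu(y^*)=\langle\hh\eta(y),\xi\rangle$ for all $y\in\mathcal N_{\hh\psi}$. By Pontryagin duality \cite[Section 1]{KVvN}, $\cI$ is dense in $\LhG_*$, for $\nu\in\cI$ we have $x_\nu\in\Npsi$ and $\eta(x_\nu)=\xi$, and $\{x_\nu:\nu\in\cI\}$ is a $\sigma$-strong$^*$--norm core for $\eta$. The definition of $\cI$ shows that
\begin{equation}\label{module}
y\nu\in\cI\quad\text{and}\quad\eta(x_{y\nu})=y\,\eta(x_\nu)\qquad(y\in\LhG,\ \nu\in\cI).
\end{equation}
For $b\in\mathcal N_{\hh\psi}$ and $\xi\in\HG$, the identity $y\hh J\hh\eta(b)=\hh Jb\hh J\hh\eta(y)$ gives
\begin{equation}\label{smooth}
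\nu=\omega_{\hh J\hh\eta(b),\xi}\in\cI\quad\text{and}\quad\eta(x_\nu)=\hh Jb^*\hh J\xi .
\end{equation}

\begin{definition}
\leavevmode
\begin{itemize}
\item A \emph{coideal} is a von Neumann subalgebra $\sN\subset\LG$ with $\Delta(\sN)\subset\LG\vtens\sN$. Its \emph{codual} is $\widetilde\sN=\sN'\cap\LhG$.
\item A coideal $\sN$ is \emph{integrable} if $\psi|_\sN$ is semifinite.
\item A non-zero orthogonal projection $P\in\LhG$ is \emph{group-like} if $\hD(P)(\I\otimes P)=P\otimes P$.
\item A normal completely bounded map $E$ from a coideal into $\LG$ is \emph{equivariant} if $\Delta\circ E=(\id\otimes E)\circ\Delta$.
\end{itemize}
\end{definition}

A coideal containing a non-zero element of $\Npsi$ is integrable \cite[Proposition 3.3]{KKS}. For an integrable coideal $\sN$, let $\HN$ be the closure of $\eta(\sN\cap\Npsi)$ and let $P_\sN$ be the orthogonal projection onto $\HN$. This is the GNS space of $\psi|_\sN$. We write $T_\sN=J_\sN\nabla_\sN^{1/2}$ and $\sigma^\sN$ for the corresponding modular objects. Clearly $T_\sN\subset T$.

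\begin{theorem}[{\cite[Proposition 1.5, Corollary 1.6]{Kas}}]\label{kas}
Let $\sN$ be an integrable coideal. Then $P_\sN$ is a group-like projection in $\LhG$, and it is a minimal projection of $\widetilde\sN$. The set $\{x_{P_\sN\nu}:\nu\in\LhG_*\}$ is a $\sigma$-weakly dense subset of $\sN$. The coideal $\sN$ is preserved by $\tau$ if and only if $P_\sN$ is preserved by $\hh\tau$.
\end{theorem}

The weight $\psi$ is $\delta^{-1}$-invariant for the left action $\Delta$, and so is its restriction to an integrable coideal. Applying \cite[Proposition 2.4]{Vaes} to these weights gives the next statement. The unitary $U$ in it is the adjoint of the left regular representation, and the defining formula in \cite{Vaes} shows that the unitary assigned to $\psi|_\sN$ is a restriction of $U$.

\begin{theorem}[\cite{Vaes}]\label{vaes}
There is a unitary $U\in\LG\vtens\LhG'$ such that $\Delta(x)=U(\I\otimes x)U^*$ for $x\in\LG$ and the slices $(\mu\otimes\id)(U)$ are $\sigma$-weakly dense in $\LhG'$. There are also an antiunitary involution $J_0$ and a one-parameter unitary group $Q^{it}$ on $\HG$, with $Q^{it}xQ^{-it}=\delta^{it}\tau_t(x)\delta^{-it}$ for $x\in\LG$, which have the following property. For every integrable coideal $\sN$, including $\sN=\LG$, the restriction $U_\sN$ of $U$ to $\HG\otimes\HN$ satisfies
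\[
(J_0\otimes J_\sN)U_\sN(J_0\otimes J_\sN)=U_\sN^*,\qquad (Q^{it}\otimes\nabla_\sN^{it})U_\sN=U_\sN(Q^{it}\otimes\nabla_\sN^{it}).
\]
\end{theorem}

Right invariance holds on all positive elements, integrable or not \cite[Proposition 3.1]{KVvN}. Hence every unital positive equivariant map preserves $\psi$.

The first part of the next lemma is essentially contained in \cite{JNR}. We include the short proof.

\begin{lemma}\label{mult}
Let $E:\LG\to\LG$ be normal, completely bounded and equivariant.
\begin{itemize}
\item[(i)] There is a unique $\hh E\in\LhG$ such that $E(x_\nu)=x_{\hh E\nu}$ for all $\nu\in\LhG_*$. For $x\in\Npsi$ we have $E(x)\in\Npsi$ and $\eta(E(x))=\hh E\eta(x)$.
\item[(ii)] If $E\ne0$ takes values in a coideal $\sN$, then $\sN$ is integrable. If in addition $E$ is $*$-preserving, then $\hh ET\subset T_\sN\hh E$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Z=(\id\otimes E)(\ww)$. Equivariance gives $(\id\otimes\Delta)(Z)=\ww_{12}Z_{13}$, so $(\id\otimes\Delta)(\ww^*Z)=(\ww^*Z)_{13}$. Only scalars satisfy $\Delta(a)=\I\otimes a$. Hence $Z=\ww(\hh E\otimes\I)$ for a unique $\hh E\in\LhG$, which is the first claim. By \eqref{module}, the identity $\eta(E(x))=\hh E\eta(x)$ holds on a core for $\eta$. It extends to $\Npsi$ because $E$ is normal and $\eta$ is closed.

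If $E\ne0$ then $\hh E\ne0$, so $E(\Npsi)$ is a non-zero subspace of $\sN\cap\Npsi$. If $E$ is $*$-preserving, then $T_\sN\hh E\eta(x)=\hh E\eta(x^*)$ for $x\in\Npsi\cap\Npsi^*$, and we take the closure.
\end{proof}

Let $\Ww\in\mathrm M(\mathrm C_0(\hh\GG)\otimes\CuG)$ be the half-lifted version of $\ww$. A state $\omega$ on $\CuG$, also called a state on $\GG$, defines a convolution operator and a \emph{Fourier transform}:
\[
E_\omega(x)=\omega\staru x=(\id\otimes\omega)(\Ww(x\otimes\I)\Ww^*),\qquad \hh\omega=(\id\otimes\omega)(\Ww).
\]
The map $E_\omega$ is normal, unital, completely positive and equivariant, and $\hh{E_\omega}=\hh\omega$. By a theorem of Daws \cite{Daws}, every map $\LG\to\LG$ with these four properties equals $E_\omega$ for a unique state $\omega$. The Fourier transform is injective and multiplicative, so $\omega$ is idempotent if and only if the contraction $\hh\omega$ is an orthogonal projection. If $R^u$ is the universal unitary antipode, then the state $\omega\circ R^u$ has Fourier transform $\hh R(\hh\omega)$.

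\section{Group-like projections and modular theory of coideals}\label{modsec}

By \cite[Theorem 1.8]{Kas}, a group-like projection comes from an integrable coideal if and only if its range contains a non-zero vector of $\eta(\Npsi)$. Formula \eqref{module} shows that this is always the case. We give a direct argument, which also identifies the coideal.

\begin{proposition}\label{glp}
The map $\sN\mapsto P_\sN$ is a bijection from the set of integrable coideals of $\LG$ onto the set of group-like projections in $\LhG$. Its inverse is $P\mapsto\LG\cap\{P\}'$.
\end{proposition}

\begin{proof}
The map is injective by Theorem \ref{kas}. Let $P$ be group-like and put $\sN=\LG\cap\{P\}'$. Since $U$ commutes with $\I\otimes P$, so does $\Delta(x)=U(\I\otimes x)U^*$ for $x\in\sN$. Thus $\sN$ is a coideal. The group-like identity can be written as
\begin{equation}\label{glW}
(\I\otimes P)\ww(P\otimes\I)=\ww(P\otimes P).
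\end{equation}
Hence $\ww(P\otimes\I)$ commutes with $\I\otimes P$, and $x_{P\nu}\in\sN$ for all $\nu$. By \eqref{module}, the vectors $\eta(x_{P\nu})$ with $\nu\in\cI$ are dense in $P\HG$. Therefore $\sN$ is integrable and $P\le P_\sN$. Since $P\in\widetilde\sN$ and $P_\sN$ is minimal in $\widetilde\sN$, we get $P=P_\sN$.
\end{proof}

For the rest of this section we fix an integrable coideal $\sN$ and put
\[
P=P_\sN,\qquad v=v_\sN=J_\sN PJ,\qquad F(t)=\nabla^{it}\nabla_\sN^{-it}P\quad(t\in\RR).
\]
The operator $v$ is a partial isometry with $vv^*=P$ and $v^*v=JPJ$. The inclusion $T_\sN\subset T$ reads
\begin{equation}\label{polar}
\nabla^{1/2}\xi=v^*\nabla_\sN^{1/2}\xi\qquad(\xi\in D(\nabla_\sN^{1/2})).
\end{equation}

\begin{lemma}\label{comm}
\leavevmode
\begin{itemize}
\item[(i)] For $z\in\LhG'$ we have $J_\sN zJ_\sN=JzJ$ and $\nabla_\sN^{it}z\nabla_\sN^{-it}=\nabla^{it}z\nabla^{-it}$ on $\HN$. The operators $v$ and $F(t)$ belong to $\LhG$.
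\item[(ii)] There is a one-parameter unitary group $Y^{it}$ on $\HG$, independent of $\sN$, such that
\begin{equation}\label{Y}
\ww(\nabla_\sN^{it}\otimes\nabla_\sN^{it})=(Y^{it}\otimes\nabla_\sN^{it})\ww\quad\text{on }\HN\otimes\HN .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Compare the relations of Theorem \ref{vaes} for $\sN$ and for $\LG$, and slice the first leg. This gives the two identities when $z$ is a slice of $U$, and hence for all $z\in\LhG'$. They imply that $v$ and $F(t)$ commute with $\LhG'$.

(ii) Put $\beta_t=\mathrm{Ad}(\delta^{it})\circ\tau_t$. The two factors rescale $\psi$ by mutually inverse powers of the scaling constant, so $\psi\circ\beta_t=\psi$. Define $Y^{it}\eta(x)=\eta(\beta_t(x))$. Theorem \ref{vaes} gives $\Delta\circ\sigma^\sN_t=(\beta_t\otimes\sigma_t^\sN)\circ\Delta$ on $\sN$. Thus for $x,y\in\sN\cap\Npsi$,
\[
\Delta(\sigma_t^\sN(x))(\I\otimes\sigma_t^\sN(y))=(\beta_t\otimes\sigma^\sN_t)\bigl(\Delta(x)(\I\otimes y)\bigr).
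\]
Applying $\eta\otimes\eta$ we obtain \eqref{Y}. Note that $\ww$ maps $\HN\otimes\HN$ into $\HG\otimes\HN$ by \eqref{glW}.
\end{proof}

The next lemma fails for general von Neumann subalgebras. Its proof uses the smoothing property \eqref{smooth}.

\begin{lemma}\label{dom}
We have $\HN\cap D(\nabla^{1/2})=D(\nabla_\sN^{1/2})$. Consequently $v^*$ is the partial isometry in the polar decomposition of $\nabla^{1/2}P$.
\end{lemma}

\begin{proof}
Let $\xi\in\HN\cap D(\nabla^{1/2})$. For $g\in L^1(\RR)$ and $z\in\LhG'$ put $z_g=\int g(t)\nabla^{it}z\nabla^{-it}\,dt$. Take $g(t)=\pi^{-1/2}e^{-t^2}$ and $\tilde g(t)=g(t+i/2)$. Both functions have integral $1$, and
\begin{equation}\label{gauss}
z_g\xi\in D(\nabla^{1/2}),\qquad\nabla^{1/2}z_g\xi=z_{\tilde g}\nabla^{1/2}\xi .
\end{equation}

Suppose that $z=\hh Jb^*\hh J$ with $b\in\mathcal N_{\hh\psi}$. Let $\nu_t=\omega_{\hh J\hh\eta(b),\nabla_\sN^{-it}\xi}$ and $a_t=x_{\nu_t}$. Since $\nu_t=P\nu_t$, we have $a_t\in\sN$. The function $t\mapsto a_t$ is bounded and norm continuous, and $\eta(a_t)=z\nabla_\sN^{-it}\xi$ by \eqref{smooth}. Put $a=\int g(t)\sigma_t^\sN(a_t)\,dt\in\sN$. By closedness of $\eta$ and Lemma \ref{comm}(i), we have $a\in\Npsi$ and
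\[
\eta(a)=\int g(t)\nabla_\sN^{it}z\nabla_\sN^{-it}\xi\,dt=z_g\xi .
\]
By \eqref{gauss}, $\eta(a)\in D(T)$, so $a^*\in\Npsi$. Hence $z_g\xi\in D(T_\sN)=D(\nabla_\sN^{1/2})$.

Now let $z$ tend $\sigma$-weakly to $\I$ through elements of this form. The maps $z\mapsto z_g$ and $z\mapsto z_{\tilde g}$ are normal, so $z_g\xi\to\xi$ and $\nabla^{1/2}z_g\xi\to\nabla^{1/2}\xi$ weakly. By \eqref{polar}, the graph of the restriction of $\nabla^{1/2}$ to $D(\nabla_\sN^{1/2})$ is a closed subspace, hence weakly closed. Thus $\xi\in D(\nabla_\sN^{1/2})$. The opposite inclusion and the last assertion follow from \eqref{polar}.
\end{proof}

\begin{lemma}\label{c}
There is a contraction $c=cP\in\LhG$ such that $c\nabla_\sN^{1/4}\xi=\nabla^{1/4}\xi$ for all $\xi\in D(\nabla_\sN^{1/4})$. It is injective on $\HN$ and satisfies
\begin{equation}\label{cmult}
\ww(c\otimes c)=(\I\otimes c)\ww(P\otimes P).
\end{equation}
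\end{lemma}

\begin{proof}
Let $\zeta\in\HG$ and $\xi\in\HN$ have compact spectral supports for $\log\nabla$ and $\log\nabla_\sN$ respectively. The entire function $z\mapsto\langle\nabla^{-i\bar z}\zeta,\nabla_\sN^{-iz}\xi\rangle$ is bounded on horizontal strips. At $z=t\in\RR$ it equals $\langle\zeta,F(t)\xi\rangle$. At $z=t-i/2$ it equals $\langle\zeta,\nabla^{it}v^*\nabla_\sN^{-it}\xi\rangle$, by \eqref{polar}. By the three lines theorem, $F$ extends to a weakly continuous function on the strip $-1/2\le\operatorname{Im}z\le0$, holomorphic in the interior, whose values are contractions. Put $c=F(-i/4)$. Then $c\nabla_\sN^{1/4}\xi=\nabla^{1/4}\xi$ for $\xi$ as above, and these vectors form a core for $\nabla_\sN^{1/4}$.

For real $t$ we have $F(t)\in\LhG$. Using \eqref{Y} for $\sN$ and for $\LG$ we also get
\[
\ww(F(t)\otimes F(t))=(Y^{it}\otimes\nabla^{it})(Y^{-it}\otimes\nabla_\sN^{-it})\ww(P\otimes P)=(\I\otimes F(t))\ww(P\otimes P).
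\]
Both properties persist on the strip. This gives $c\in\LhG$ and \eqref{cmult}.

By \eqref{glW}, formula \eqref{cmult} is equivalent to $\hD(c)(\I\otimes P)=c\otimes c$. Let $k\in\LhG$ be the projection onto $\HN\cap\ker c$. Then $\hD(c)(\I\otimes k)=0$, so $(\I\otimes k)\hD(c^*c)(\I\otimes k)=0$. Right invariance of $\hh\psi$ gives $\hh\psi(c^*c)\mu(k)=0$ for every positive $\mu\in\LhG_*$. Since $\nabla^{1/4}$ is injective, $c\ne0$. Hence $k=0$.
\end{proof}

\section{Integrable coideals and states on $\GG$}\label{statesec}

The KMS scalar product of $\psi$ is $(\xi,\zeta)\mapsto\langle\nabla^{1/4}\xi,\nabla^{1/4}\zeta\rangle$. For every state $\omega$ on $\GG$ we have $\hh\omega T\subset T\hh\omega$ by Lemma \ref{mult}, so $\hh\omega$ preserves $D(\nabla^{1/2})$.

\begin{definition}
A state $\omega$ on $\GG$ is \emph{KMS-positive} if $\langle\nabla^{1/2}\xi,\hh\omega\xi\rangle\ge0$ for all $\xi\in D(\nabla^{1/2})$.
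\end{definition}

If $\hh\omega$ is preserved by $\hh\tau$, this simply means that $\hh\omega\ge0$. We first assign a state to an integrable coideal. The map $E$ in the proof is the generalized conditional expectation of \cite{AC,Petz}.

\begin{proposition}\label{state}
Let $\sN$ be an integrable coideal. There is a unique state $\omega_\sN$ on $\GG$ whose Fourier transform is $v_\sN$. This state is KMS-positive, $\omega_\sN\staru\LG$ is a $\sigma$-weakly dense subset of $\sN$, and
\begin{equation}\label{AC}
(\omega_\sN\staru x)P_\sN=v_\sN xv_\sN^*\qquad(x\in\LG).
\end{equation}
\end{proposition}

\begin{proof}
Write $P=P_\sN$ and $v=v_\sN$. For $x\in\LG$, the operator $PJxJP$ on $\HN$ commutes with $\sN$. By Tomita's theorem for $\sN$, there is a unique $E(x)\in\sN$ with $E(x)P=vxv^*$. The map $E$ is normal, unital and completely positive. Since $v\in\LhG$, the unitary $U$ commutes with $\I\otimes v$, and therefore
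\[
(\id\otimes E)(\Delta(x))(\I\otimes P)=(\I\otimes v)U(\I\otimes x)U^*(\I\otimes v^*)=U(\I\otimes E(x)P)U^*=\Delta(E(x))(\I\otimes P).
\]
As $\sN$ acts faithfully on $\HN$, the map $E$ is equivariant. Thus $E=E_\omega$ for a state $\omega$.

We claim that $\hh\omega=v$. Recall that $xJ\eta(a)=JaJ\eta(x)$ for $a,x\in\Npsi$, and that the same identity holds for $\sN$. For $a\in\sN\cap\Npsi$ and $x\in\Npsi$ we compute
\[
J_\sN aJ_\sN\eta(E(x))=E(x)J_\sN\eta(a)=vxJ\eta(a)=vJaJ\eta(x)=J_\sN aJ_\sN v\eta(x).
\]
Such elements $a$ are $\sigma$-weakly dense in $\sN$, so $\eta(E(x))=v\eta(x)$. This proves the claim.

Now $E(x_\nu)=x_{v\nu}$, and $v\LhG_*=P\LhG_*$ because $vv^*=P$. Hence the range of $E$ is dense in $\sN$ by Theorem \ref{kas}. Finally let $\xi\in D(\nabla^{1/2})$. Then $v\xi\in D(\nabla_\sN^{1/2})$ by Lemma \ref{mult}(ii), and \eqref{polar} gives
\[
\langle\nabla^{1/2}\xi,v\xi\rangle=\langle\xi,v^*\nabla_\sN^{1/2}v\xi\rangle=\|\nabla_\sN^{1/4}v\xi\|^2\ge0.\qedhere
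\]
\end{proof}

Before proving the converse we describe all states whose Fourier transform is a partial isometry. For a classical group these are the translates of Haar measures of compact subgroups.

Let $\pi:\sN\to\sN_1$ be an equivariant $*$-isomorphism between integrable coideals. It preserves $\psi$, so $u_\pi\eta(a)=\eta(\pi(a))$ defines a unitary $u_\pi:\HN\to L^2(\sN_1)$ which intertwines $\nabla_\sN$ and $\nabla_{\sN_1}$. The map $\pi\circ E_{\omega_\sN}$ is of the form $E_\omega$, and $\hh\omega=u_\pi v_\sN$ is a partial isometry.

\begin{theorem}\label{pi}
Let $\omega$ be a state on $\GG$ such that $\hh\omega$ is a partial isometry. There are unique integrable coideals $\sN$, $\sN_1$ and a unique equivariant $*$-isomorphism $\pi:\sN\to\sN_1$ such that $E_\omega=\pi\circ E_{\omega_\sN}$. Moreover $\hh\omega\hh\omega^*=P_{\sN_1}$ and $\hh\omega^*\hh\omega=JP_\sN J$.
\end{theorem}

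\begin{proof}
Write $E=E_\omega$, $w=\hh\omega$ and $e=w^*w$. Let $\sN_1$ be the $\sigma$-weak closure of the range of $E$. Take $\nu\in\cI$ and $x=x_{e\nu}$, so that $e\eta(x)=\eta(x)$. We have $E(x)^*E(x)\le E(x^*x)$ and
\[
\psi(E(x)^*E(x))=\|w\eta(x)\|^2=\|\eta(x)\|^2=\psi(E(x^*x))<\infty .
\]
Hence $E(x)^*E(x)=E(x^*x)$. By Choi's theorem on multiplicative domains \cite{Choi},
\begin{equation}\label{md}
E(y)E(x)=E(yx)\qquad(y\in\LG).
\end{equation}
The elements $E(x)=x_{w\nu}=E(x_\nu)$ are $\sigma$-weakly dense in $\sN_1$. Thus \eqref{md} shows that the unital self-adjoint space $\sN_1$ is an algebra. It is a coideal by equivariance of $E$, and it is integrable by Lemma \ref{mult}(ii).

Apply $\eta$ to \eqref{md}. The vectors $\eta(x)$ are dense in $e\HG$, so $E(y)w=wye$, that is,
\begin{equation}\label{wyw}
E(y)ww^*=wyw^*\qquad(y\in\LG).
\end{equation}
Taking adjoints we see that $ww^*$ commutes with $\sN_1$, so $ww^*\in\widetilde{\sN_1}$. Also $ww^*\le P_{\sN_1}$, since $w\eta(y)=\eta(E(y))$ for $y\in\Npsi$. Minimality of $P_{\sN_1}$ gives $ww^*=P_{\sN_1}$.

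The state $\omega\circ R^u$ has Fourier transform $Jw^*J$, which is again a partial isometry. By what we have just proved, $JeJ=P_\sN$ for an integrable coideal $\sN$. Hence $w^*w=v_\sN^*v_\sN$, and $u=wv_\sN^*$ is a unitary from $\HN$ onto $L^2(\sN_1)$ with $uv_\sN=w$. By \eqref{AC} and \eqref{wyw},
\[
u\,E_{\omega_\sN}(y)\,u^*=wyw^*=E(y)\quad\text{on }L^2(\sN_1).
\]
The ranges of $E_{\omega_\sN}$ and $E$ are dense in $\sN$ and $\sN_1$. Therefore $u$ implements a $*$-isomorphism $\pi:\sN\to\sN_1$ with $E=\pi\circ E_{\omega_\sN}$. It is equivariant on the range of $E_{\omega_\sN}$, and hence on $\sN$.

For uniqueness, note that any such factorization gives $w=u_\pi v_\sN$. So $w$ determines $P_\sN$ and $P_{\sN_1}$, and then $\pi$ is determined on a dense subset of $\sN$.
\end{proof}

\begin{theorem}\label{converse}
Let $\omega$ be a KMS-positive state on $\GG$ such that $\hh\omega$ is a partial isometry. Then $\omega=\omega_\sN$ for a unique integrable coideal $\sN$.
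\end{theorem}

\begin{proof}
Put $w=\hh\omega$. The inclusion $wT\subset Tw$ gives $\nabla^{1/2}w\xi=JwJ\nabla^{1/2}\xi$ for $\xi\in D(\nabla^{1/2})$. A positive form is hermitian, so for $\xi,\zeta\in D(\nabla^{1/2})$ we have
\[
\langle\nabla^{1/2}\xi,w\zeta\rangle=\langle w\xi,\nabla^{1/2}\zeta\rangle=\langle JwJ\nabla^{1/2}\xi,\zeta\rangle .
\]
Hence $w^*=JwJ$ and $Jw^*wJ=ww^*$. It follows that $\sN=\sN_1$ in Theorem \ref{pi}. Thus $w=uv$, where $v=v_\sN$ and $u=u_\pi$ is a unitary on $\HN$ commuting with $\nabla_\sN$.

Let $\xi\in D(\nabla^{1/2})$. By \eqref{polar},
\[
0\le\langle\nabla^{1/2}\xi,uv\xi\rangle=\langle v\xi,\nabla_\sN^{1/2}uv\xi\rangle=\langle\nabla_\sN^{1/4}v\xi,\,u\nabla_\sN^{1/4}v\xi\rangle .
\]
Moreover $\nabla_\sN^{1/4}v\xi=c^*\nabla^{1/4}\xi$, where $c$ is given by Lemma \ref{c}. Indeed, for $\zeta\in D(\nabla_\sN^{1/2})$,
\[
\langle\nabla_\sN^{1/4}\zeta,c^*\nabla^{1/4}\xi\rangle=\langle\nabla^{1/2}\zeta,\xi\rangle=\langle\nabla_\sN^{1/2}\zeta,v\xi\rangle=\langle\nabla_\sN^{1/4}\zeta,\nabla_\sN^{1/4}v\xi\rangle.
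\]
Since $c$ is injective on $\HN$, the vectors $c^*\nabla^{1/4}\xi$ are dense in $\HN$. So the unitary $u$ is positive, which means that it is the identity. Hence $w=v$ and $\omega=\omega_\sN$. Uniqueness follows from $P_\sN=ww^*$.
\end{proof}

\begin{corollary}\label{main}
For every locally compact quantum group $\GG$ there are 1-1 correspondences between
\begin{itemize}
\item integrable coideals $\sN\subset\LG$;
\item group-like projections $P\in\LhG$;
\item KMS-positive states $\omega$ on $\GG$ such that $\hh\omega$ is a partial isometry.
\end{itemize}
They are given by $P=P_\sN$ and $\omega=\omega_\sN$. We have $P=\hh\omega\hh\omega^*$, the operator $\hh\omega^*$ is the partial isometry in the polar decomposition of $\nabla^{1/2}P$, and
\[
\sN=\LG\cap\{P\}'=\overline{\omega\staru\LG}^{\;\sigma\text{-}\mathrm{weak}} .
\]
Every idempotent state belongs to the third class, and $\omega_\sN$ is idempotent if and only if $\sN$ is preserved by $\tau$.
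\end{corollary}

\begin{proof}
All but the last sentence follows from Propositions \ref{glp} and \ref{state}, Lemma \ref{dom} and Theorem \ref{converse}.

Let $\omega$ be idempotent. Then $\hh\omega$ is an orthogonal projection with $\hh\omega T\subset T\hh\omega$, so it commutes with $\nabla=T^*T$. Hence $\omega$ is KMS-positive, and $\omega=\omega_\sN$ where $P_\sN=\hh\omega$ is preserved by $\hh\tau$. By Theorem \ref{kas}, $\sN$ is preserved by $\tau$.

Conversely, if $\sN$ is preserved by $\tau$, then $P_\sN$ commutes with $\nabla$. The partial isometry in the polar decomposition of $\nabla^{1/2}P_\sN$ is then $P_\sN$. So $\hh{\omega_\sN}=P_\sN$ and $\omega_\sN$ is idempotent.
\end{proof}

\begin{remark}
Corollary \ref{main} covers every coideal that can be reached by convolution. Indeed, by Lemma \ref{mult}(ii), a non-integrable coideal does not contain the range of any non-zero normal completely bounded equivariant map.
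\end{remark}

\section{Coideals assigned to idempotent states}\label{idemsec}

In the three lemmas of this section $\sN$ is an integrable coideal, and $P$, $v$, $c$ are as in Section \ref{modsec}. The first lemma uses tensor powers to improve a weak lower bound for $c$ to the statement that $c$ is isometric on $\HN$.

\begin{lemma}\label{tensor}
Put $L=\log\nabla_\sN$. Suppose that there is a constant $C$ such that
\begin{equation}\label{weak}
\|\chi_{[r,r+1]}(L)\xi\|\le C\|c\xi\|\qquad(r\in\RR,\ \xi\in\HN).
\end{equation}
Then $\omega_\sN$ is idempotent.
\end{lemma}

\begin{proof}
For $\ell>0$ let $C(\ell)$ be the least constant such that $\|\chi_I(L)\xi\|\le C(\ell)\|c\xi\|$ for all closed intervals $I$ of length $\ell$ and all $\xi\in\HN$. Covering $I$ by unit intervals gives $C(\ell)\le C\sqrt{\ell+1}$.

Fix such $I$ and $\xi$, and put $\Xi=\ww(\xi\otimes\xi)\in\HG\otimes\HN$. For $j\in\mathbb Z$ let $Y_j=\chi_{[j,j+1)}(\log Y)$ and $I_j=I+I-[j,j+1]$. The interval $I_j$ has length $2\ell+1$. Using \eqref{Y} in the second line and \eqref{cmult} in the last one, we get
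\begin{align*}
\|\chi_I(L)\xi\|^4&\le\|\chi_{I+I}(L\otimes\I+\I\otimes L)(\xi\otimes\xi)\|^2\\
&=\|\chi_{I+I}(\log Y\otimes\I+\I\otimes L)\Xi\|^2\le\sum_j\|(Y_j\otimes\chi_{I_j}(L))\Xi\|^2\\
&\le C(2\ell+1)^2\sum_j\|(Y_j\otimes c)\Xi\|^2=C(2\ell+1)^2\|c\xi\|^4 .
\end{align*}
Thus $C(\ell)^2\le C(2\ell+1)$. By induction, $C(\ell)^{2^n}\le C\sqrt{2^n(\ell+1)}$ for all $n$, so $C(\ell)\le1$. Letting $I$ exhaust $\RR$ we see that the contraction $c$ is isometric on $\HN$.

For $\xi\in D(\nabla_\sN^{1/2})$, formula \eqref{polar} now gives
\[
\langle\xi,v^*\nabla_\sN^{1/2}\xi\rangle=\|\nabla^{1/4}\xi\|^2=\|\nabla_\sN^{1/4}\xi\|^2=\langle\xi,\nabla_\sN^{1/2}\xi\rangle.
\]
By polarization and density of the range of $\nabla_\sN^{1/2}$, we have $Pv^*=P$. Since $v^*=v^*P$ is a contraction, $v^*=P$. Hence $\hh{\omega_\sN}$ is a projection.
\end{proof}

In the next two lemmas we assume that $P\in D(\hh\tau_{i/4})$, and we put $p=\hh\tau_{i/4}(P)$ and $p'=JpJ$. These are bounded idempotents, in general not self-adjoint. By \eqref{Rtau},
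\begin{equation}\label{pp}
p=\nabla^{1/4}P\nabla^{-1/4}\ \text{ on }D(\nabla^{-1/4}),\qquad p'=\nabla^{-1/4}JPJ\nabla^{1/4}\ \text{ on }D(\nabla^{1/4}).
\end{equation}
The use of strong invariance in the following proof is modelled on \cite{FK,Kas}.

\begin{lemma}\label{alg}
We have
\[
\hD(p)(\I\otimes p)=p\otimes p,\qquad\hD(p')(p'\otimes\I)=p'\otimes p',\qquad p'p=p,\qquad pp'=p' .
\]
\end{lemma}

\begin{proof}
The first identity follows by applying the analytic extension of $\hh\tau_t\otimes\hh\tau_t$ at $t=i/4$ to the group-like identity. Since $p'=\hh R(p^*)$, the second follows by taking the adjoint of the first and applying $\flip\circ(\hh R\otimes\hh R)$.

As $P$ is self-adjoint, it also belongs to $D(\hh\tau_{-i/4})$, and $\hh\tau_{-i/4}(P)=p^*$. Hence $p\in D(\hh S)$ and $\hh S(p)=\hh R(p^*)=p'$. Let $a,b\in\mathcal N_{\hh\varphi}$. By the first identity,
\[
(\id\otimes\hh\varphi)(\hD(a^*p)(\I\otimes pb))=(\id\otimes\hh\varphi)(\hD(a^*)(\I\otimes pb))\,p .
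\]
Apply the antimultiplicative map $\hh S$, and use \eqref{strong} for the pairs $(p^*a,pb)$ and $(a,pb)$. We get
\[
(\id\otimes\hh\varphi)\bigl((\I\otimes a^*)(\I\otimes p)\hD(p)\hD(b)\bigr)=(\id\otimes\hh\varphi)\bigl((\I\otimes a^*)(p'\otimes\I)\hD(p)\hD(b)\bigr).
\]
The elements $\hD(b)(b'\otimes\I)$ with $b,b'\in\mathcal N_{\hh\varphi}$ give a total set in the GNS space of $\hh\varphi\otimes\hh\varphi$. Therefore $(\I\otimes p)\hD(p)=(p'\otimes\I)\hD(p)$. Multiplying on the right by $\I\otimes p$ we obtain $p\otimes p=p'p\otimes p$, so $p'p=p$. Conjugation by $J$ gives $pp'=p'$.
\end{proof}

The next lemma is the main step. We use a vector on which $p$ almost attains its norm to show that the range of $p$ is almost invariant under suitable spectral projections of $\nabla$. The iteration that follows is in the spirit of Wolff's interpolation theorem \cite{Wolff}.

\begin{lemma}\label{split}
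There is a constant $C_0$ with the following property. For every $f\in p\HG$ and $r\in\RR$ there are $\xi\in\HN\cap D(\nabla^{1/4})$ and $\xi'\in D(\nabla^{-1/4})$ such that
\[
f=\nabla^{1/4}\xi+\nabla^{-1/4}\xi',\qquad\|\xi\|\le C_0e^{-r/4}\|f\|,\qquad\|\xi'\|\le C_0e^{r/4}\|f\| .
\]
\end{lemma}

\begin{proof}
Put $X=\log\nabla$, $K=\|p\|=\|p'\|\ge1$ and $\varepsilon=(14K^2)^{-2}$. Choose unit vectors $\zeta,\phi$ such that $p\zeta=\kappa\phi$ with $\kappa\ge K-\varepsilon$. Then $p\phi=\phi$, and $p'\phi=\phi$ by Lemma \ref{alg}. Choose $m>0$ such that $e^{-m/2}\le\varepsilon$ and both $\zeta$ and $\phi$ are within $\varepsilon$ of their images under $\chi_{[-m,m]}(X)$. Fix an integer $n\ge\varepsilon^{-2}$. These choices do not depend on $f$ and $r$.

Assume that $\|f\|=1$. Divide $[r,r+4mn)$ into $n$ intervals of length $4m$. One of them, say $[s-2m,s+2m)$, satisfies $\|\chi_{[s-2m,s+2m)}(X)f\|\le\varepsilon$. Put $f^-=\chi_{(-\infty,s)}(X)f$ and $f^+=f-f^-$. We claim that
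\begin{equation}\label{claim}
\|(\I-p')f^-\|\le\frac1{2K}.
\end{equation}

Let $X_2=X\otimes\I+\I\otimes X$. The vector $\phi\otimes f^-$ is within $2\varepsilon$ of a vector $\Phi$ of norm at most $1$ whose spectral support for $X_2$ lies in $(-\infty,s-m]$. Likewise $\zeta\otimes f^+$ is within $2\varepsilon$ of a vector $\Psi$ of norm at most $1$ whose spectral support lies in $[s+m,\infty)$. Since $\hD$ intertwines $\hh\tau_t$ with $\hh\tau_t\otimes\hh\tau_t$,
\[
|\langle\Phi,\hD(p)\Psi\rangle|=|\langle e^{X_2/4}\Phi,\hD(P)e^{-X_2/4}\Psi\rangle|\le e^{-m/2}\le\varepsilon .
\]
Therefore $|\langle\phi\otimes f^-,\hD(p)(\zeta\otimes f^+)\rangle|\le5K\varepsilon$. On the other hand $\hD(p)(\zeta\otimes f)=\kappa\,\phi\otimes f$ by Lemma \ref{alg}. Subtracting, we get
\[
\operatorname{Re}\langle\phi\otimes f^-,\hD(p)(\zeta\otimes f^-)\rangle\ge\kappa\|f^-\|^2-5K\varepsilon\ge K\|f^-\|^2-6K\varepsilon .
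\]
Since $\|\hD(p)\|=K$, it follows that
\[
\|\hD(p)(\zeta\otimes f^-)-K\phi\otimes f^-\|^2\le2K^2\|f^-\|^2-2K\bigl(K\|f^-\|^2-6K\varepsilon\bigr)=12K^2\varepsilon .
\]
Apply $\I-\hD(p')$, which has norm at most $2K$. By Lemma \ref{alg} this operator annihilates the range of $\hD(p)$ and maps $\phi\otimes f^-$ to $\phi\otimes(\I-p')f^-$. Hence $\|(\I-p')f^-\|\le2K\sqrt{12\varepsilon}\le7K\sqrt\varepsilon$, which is \eqref{claim}.

Since $pf=f$ and $pp'=p'$, we can write
\[
f=pf^++p'f^-+f_1,\qquad f_1=p(\I-p')f^- .
\]
Here $f_1\in p\HG$, and $\|f_1\|\le1/2$ by \eqref{claim}. By \eqref{pp} we have $pf^+=\nabla^{1/4}\xi_0$ and $p'f^-=\nabla^{-1/4}\xi_0'$, where
\[
\xi_0=P\nabla^{-1/4}f^+,\qquad\xi_0'=JPJ\nabla^{1/4}f^- .
\]
Since $r\le s\le r+4mn$, we have $\|\xi_0\|\le e^{-r/4}$ and $\|\xi_0'\|\le e^{mn}e^{r/4}$. Also $\|\nabla^{1/4}\xi_0\|\le K$ and $\|\nabla^{-1/4}\xi_0'\|\le K$.

Repeat the construction with $f_1$ in place of $f$ and with the same $r$, and continue in this way. We obtain vectors $\xi_j\in\HN$ and $\xi_j'$ satisfying the last four estimates with an additional factor $2^{-j}$. Since $\nabla^{\pm1/4}$ are closed, $\xi=\sum_j\xi_j$ and $\xi'=\sum_j\xi_j'$ have the required properties with $C_0=2e^{mn}$.
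\end{proof}

\begin{theorem}\label{rigid}
Let $\GG$ be a locally compact quantum group and let $\sN\subset\LG$ be a coideal. The following are equivalent:
\begin{itemize}
\item[(i)] $\sN=\omega\staru\LG$ for an idempotent state $\omega$;
\item[(ii)] $\sN$ is integrable and preserved by $\tau$;
\item[(iii)] there is a normal, completely bounded, equivariant projection of $\LG$ onto $\sN$;
\item[(iv)] $\sN$ is integrable and $P_\sN\in D(\hh\tau_{i/4})$.
\end{itemize}
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is the theorem of \cite{KK}, and it is contained in Corollary \ref{main}. Clearly (i) implies (iii), and (ii) implies (iv) by Theorem \ref{kas}. By Lemma \ref{tensor} and Corollary \ref{main}, it remains to derive integrability and \eqref{weak} from each of (iii) and (iv).

Assume (iii) and let $E$ be such a projection. The map $x\mapsto\frac12(E(x)+E(x^*)^*)$ has the same properties, so we may assume that $E$ is $*$-preserving. By Lemma \ref{mult}, $\sN$ is integrable and $w=\hh E$ satisfies $wT\subset T_\sN w$. Also $w\zeta=\zeta$ for $\zeta\in\HN$. For $\zeta\in D(\nabla^{1/2})$ we have
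\[
\|w\zeta\|\le\|w\|\|\zeta\|,\qquad\|\nabla_\sN^{1/2}w\zeta\|=\|wT\zeta\|\le\|w\|\|\nabla^{1/2}\zeta\| .
\]
The three lines theorem gives $\|\nabla_\sN^{1/4}w\zeta\|\le\|w\|\|\nabla^{1/4}\zeta\|$. For $\zeta\in D(\nabla_\sN^{1/2})$ this reads $\|\nabla_\sN^{1/4}\zeta\|\le\|w\|\|c\nabla_\sN^{1/4}\zeta\|$. So $c$ is bounded below on $\HN$, which implies \eqref{weak}.

Assume (iv). Let $\zeta\in D(\nabla_\sN^{1/2})$ and $r\in\RR$. The vector $f=\nabla^{1/4}\zeta=c\nabla_\sN^{1/4}\zeta$ satisfies $pf=f$ by \eqref{pp}. Take $\xi$ and $\xi'$ as in Lemma \ref{split}. Then $\nabla^{1/4}(\zeta-\xi)=\nabla^{-1/4}\xi'$, so $\zeta-\xi\in\HN\cap D(\nabla^{1/2})$ and $\nabla^{1/2}(\zeta-\xi)=\xi'$. By Lemma \ref{dom} and \eqref{polar}, we have $\zeta-\xi\in D(\nabla_\sN^{1/2})$ and $\|\nabla_\sN^{1/2}(\zeta-\xi)\|=\|\xi'\|$. Writing $\zeta=\xi+(\zeta-\xi)$ we obtain
\[
\|\chi_{[r,r+1]}(\log\nabla_\sN)\nabla_\sN^{1/4}\zeta\|\le e^{(r+1)/4}\|\xi\|+e^{-r/4}\|\xi'\|\le C_0(e^{1/4}+1)\|c\nabla_\sN^{1/4}\zeta\| .
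\]
The vectors $\nabla_\sN^{1/4}\zeta$ are dense in $\HN$, so \eqref{weak} holds.
\end{proof}

Together with Proposition \ref{glp}, this strengthens the main result of \cite{FK}.

\begin{corollary}
Every group-like projection in $D(\hh\tau_{i/4})$ is preserved by $\hh\tau$ and is the Fourier transform of an idempotent state on $\GG$. In particular this holds for every group-like projection in the domain of the antipode.
\end{corollary}

\begin{remark}
Normality cannot be omitted in Theorem \ref{rigid}(iii). An invariant mean on $\mathbb Z$ gives an equivariant conditional expectation of $\ell^\infty(\mathbb Z)$ onto the non-integrable coideal $\CC\I$. We do not know whether complete boundedness in (iii) can be replaced by boundedness, with equivariance understood as commutation with the maps $x\mapsto(\mu\otimes\id)(\Delta(x))$ for $\mu\in\LG_*$.
\end{remark}

\section{Optimality of the exponent}\label{optsec}

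Let $\KK$ be a compact quantum group with Haar state $h$. Put
\[
\GG=\KK\times\KK^{\mathrm{op}},\qquad\sN=\Delta_\KK(L^\infty(\KK))\subset\LG .
\]
By coassociativity $\sN$ is a coideal. It is integrable because $\psi=h\otimes h$ is finite. This is the diagonal coideal of \cite[Section 6]{KSo}; its failure to be $\tau$-invariant was observed in \cite[Proposition 3.5]{FLS} and \cite[Example 1.7]{Kas}.

Let $(u^\alpha_{jl})$ be an irreducible unitary representation of $\KK$ of dimension $n_\alpha$. In a suitable basis there are positive numbers $\lambda_{\alpha,1},\dots,\lambda_{\alpha,n_\alpha}$ such that
\[
h\bigl((u^\alpha_{jl})^*u^\alpha_{jl}\bigr)=\frac{\lambda_{\alpha,j}^{-1}}{d_\alpha},\qquad\sigma^h_t(u^\alpha_{jl})=(\lambda_{\alpha,j}\lambda_{\alpha,l})^{it}u^\alpha_{jl},\qquad d_\alpha=\sum_k\lambda_{\alpha,k}=\sum_k\lambda_{\alpha,k}^{-1},
\]
and distinct matrix coefficients are orthogonal \cite[Chapter 1]{NT}. The quantum group $\KK$ is of Kac type if and only if all $\lambda_{\alpha,k}$ equal $1$.

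\begin{proposition}\label{diag}
The coideal $\sN$ is preserved by $\tau$ if and only if $\KK$ is of Kac type. For $s\ge0$, we have $P_\sN\in D(\hh\tau_{is})$ if and only if
\begin{equation}\label{sup}
\sup_\alpha\ \frac1{d_\alpha^2}\Bigl(\sum_k\lambda_{\alpha,k}^{4s-1}\Bigr)\Bigl(\sum_k\lambda_{\alpha,k}^{-4s-1}\Bigr)<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $H^\alpha_{jl}$ be the span of the orthogonal vectors $\eta(u^\alpha_{jk}\otimes u^\alpha_{kl})$, $k=1,\dots,n_\alpha$. The $k$-th of them has squared norm $\lambda_{\alpha,j}^{-1}\lambda_{\alpha,k}^{-1}d_\alpha^{-2}$, and it is an eigenvector of $\nabla$ with eigenvalue $\lambda_{\alpha,j}\lambda_{\alpha,k}^2\lambda_{\alpha,l}$. The spaces $H^\alpha_{jl}$ are mutually orthogonal. The projection $P_\sN$ is the sum of the rank one projections onto the vectors
\[
\xi^\alpha_{jl}=\sum_k\eta(u^\alpha_{jk}\otimes u^\alpha_{kl})\in H^\alpha_{jl}.
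\]
Thus $P_\sN$ commutes with $\nabla$ if and only if, for each $\alpha$, the numbers $\lambda_{\alpha,k}$ do not depend on $k$. By the formula for $d_\alpha$ they are then equal to $1$. This proves the first claim.

The norm of $\nabla^sP_\sN\nabla^{-s}$ on $H^\alpha_{jl}$ is $\|\nabla^s\xi^\alpha_{jl}\|\,\|\nabla^{-s}\xi^\alpha_{jl}\|\,\|\xi^\alpha_{jl}\|^{-2}$. Its square is the expression under the supremum in \eqref{sup}, which proves the second claim.
\end{proof}

\begin{theorem}
Let $0<q<1$ and $\KK=SU_q(2)$. The integrable coideal $\sN$ is not preserved by $\tau$, and $P_\sN\in D(\hh\tau_{is})$ for every $0\le s<1/4$. Hence the constant $1/4$ in Theorem \ref{rigid}(iv) cannot be lowered.
\end{theorem}

\begin{proof}
For the irreducible representation of dimension $n+1$, the numbers $\lambda_{\alpha,k}$ are $q^{-n},q^{-n+2},\dots,q^{n}$. So $\KK$ is not of Kac type, and for $a>0$ we have
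\[
q^{-na}\le\sum_k\lambda_{\alpha,k}^{-a}\le\frac{q^{-na}}{1-q^{2a}} .
\]
Using this for $a=1$ and $a=1\pm4s$, we bound the supremum in \eqref{sup} by $(1-q^{2-8s})^{-1}(1-q^{2+8s})^{-1}$.
\end{proof}

At $s=1/4$, Proposition \ref{diag} and Theorem \ref{rigid} give a statement about compact quantum groups alone.

\begin{corollary}
A compact quantum group satisfying $\sup_\alpha n_\alpha d_\alpha^{-2}\sum_k\lambda_{\alpha,k}^{-2}<\infty$ is of Kac type.
\end{corollary}

Since $\sum_k\lambda_{\alpha,k}^{-2}\le d_\alpha^2$, this contains the theorem of \cite{KrS} that a compact quantum group whose irreducible representations have bounded dimension is of Kac type.

\end{document}
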